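\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Signature $(2,2n,n)$ for almost all exponents]{Fermat-type equations of signature $(2,2n,n)$ have no solutions for almost all prime exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cazorla Garc\'ia proved that $Cx^2+q^ky^{2n}=z^n$ has no primitive solutions with $z$ even and $n$ a large prime, provided that certain auxiliary equations are insoluble. We show, with no such hypothesis, that there are no solutions for all but $O(X/(\log X)^A)$ primes $n\le X$, for every $A$. The same holds for odd $z$ if $Cq^k$ is not a square. We also extend his criterion to odd $z$. The proofs combine the modular method, a descent to an imaginary quadratic field and a recent theorem of Hughes on shifted primes.
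\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Two methods have been used to treat Fermat's equation for many prime exponents $p$ at once. The older one, due to Sophie Germain, reduces the equation modulo a prime $\ell=jp+1$ with $j$ small. Adleman and Heath-Brown \cite{AHB} bounded the number of $\ell$ for which it fails by estimating a resultant. Together with Fouvry's work \cite{Fouvry}, this proved the first case of Fermat's Last Theorem for infinitely many $p$. The newer one is the modular method, by which Ribet \cite{Ribet} and Wiles \cite{Wiles} settled the problem.

The modular method was applied to signature $(p,p,2)$ by Darmon and Merel \cite{DM}, Bennett and Skinner \cite{BenS} and Ivorra and Kraus \cite{IvorraKraus}. For recent work over number fields, see \cite{CIKO}. We are concerned with the equation
\begin{equation}\label{eqn:main}
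Cx^2+Dy^{2n}=z^n,\qquad xyz\ne0,\qquad \gcd(Cx,Dy,z)=1,
\end{equation}
where $C$ and $D$ are positive integers. It has finitely many solutions for each $n\ge4$ by \cite{DG}, and one expects it to have none when $n$ is large.

Cazorla Garc\'ia \cite{CG} studied the case where $C$ is squarefree, $D=q^k$ is a power of an odd prime and $z$ is even. His result involves the following equations in integers $t\ge1$ and $m,\gamma\ge0$:
\begin{align}
Ct^2+q^\gamma&=2^m, && \gamma\equiv k \pmod 2, \label{eqn:ob1}\\
Ct^2+1&=2^mq^\gamma, && k \text{ even}, \label{eqn:ob2}\\
Ct^2+2^m&=q^\gamma, && k \text{ and } m \text{ even}. \label{eqn:ob3}
\end{align}
He proved that, if these have no solution with $m>6$, then \eqref{eqn:main} has no solution with $z$ even and $n$ a prime larger than an effective constant $B_{C,q}$.

This hypothesis often fails. It fails for $x^2+7y^{2n}=z^n$, because $11^2+7=2^7$. For every $q$ it fails when $k$ is odd and $C$ is the squarefree part of $2^m-q$ with $m$ large. A solution of \eqref{eqn:ob1}--\eqref{eqn:ob3} produces an elliptic curve of the same shape as the Frey--Hellegouarch curve, and the two cannot in general be separated by traces of Frobenius at fixed primes. The usual remedy is the symplectic argument of Halberstadt and Kraus \cite{HK} (see also \cite{FK}). It imposes finitely many Legendre symbol conditions on $p$, so it leaves a positive proportion of the primes untreated.

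\subsection{The main results}
Our main theorem removes the hypothesis on \eqref{eqn:ob1}--\eqref{eqn:ob3}, at the cost of a sparse set of exceptional exponents. It does not require $z$ to be even, $C$ to be squarefree or $q$ to be prime.

\begin{theorem}\label{thm:main}
Let $C\ge1$ and $q\ge2$ be integers, and let $0<\theta<1/2$, $\varepsilon>0$ and $A>0$. Call an integer $k\ge0$ admissible if $Cq^k$ is not a square. Then all primes $p\le X$, with at most
\[O_{C,q,\theta,\varepsilon,A}\left(\frac{X}{(\log X)^A}\right)\]
exceptions, have the following properties.
\begin{enumerate}[(a)]
\item For every admissible $k\le p^\theta$, equation \eqref{eqn:main} with $D=q^k$ and $n=p$ has no solutions.
\item The admissible $k$ for which it has a solution lie in at most $p^\varepsilon$ residue classes modulo $p$.
\end{enumerate}
\end{theorem}

A solution with $z$ even and $n\ge3$ forces $Cq^k\equiv7\pmod 8$, so $k$ is then admissible. Hence \emph{every} equation in the family of \cite{CG} is insoluble for a set of prime exponents of density one. For fixed coefficients we can include composite exponents, and also the case where $CD$ is a square.

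\begin{theorem}\label{thm:all}
Let $C$ and $D$ be any positive integers, and let $\cN$ be the set of $n\ge1$ for which \eqref{eqn:main} has a solution.
\begin{enumerate}[(a)]
\item If $CD$ is not a square, then $\#\{n\in\cN: n\le X\}\ll_{C,D,A}X/(\log X)^A$ for every $A>0$.
\item In all cases, $\sum_{n\in\cN}1/n$ converges. In particular, the primes in $\cN$ have Dirichlet density zero.
\end{enumerate}
\end{theorem}

Our last result concerns all large primes. It extends the criterion of \cite{CG} to odd $z$, a case left open there.

\begin{theorem}\label{thm:criterion}
Let $C\ge1$ be odd and squarefree, let $q\nmid C$ be an odd prime and let $D=q^k$ with $k\ge0$. If $C=1$, suppose that neither $q-1$ nor $q+1$ is a power of $2$. Let $\cM$ be the set of all $m$ occurring in solutions of \eqref{eqn:ob1}, \eqref{eqn:ob2} or \eqref{eqn:ob3}. There is an effectively computable constant $B_{C,q}$, independent of $k$, such that the following hold for all primes $n>B_{C,q}$.
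\begin{enumerate}[(a)]
\item If $\cM$ contains no $m>6$, then \eqref{eqn:main} has no solution with $yz$ even.
\item If $\cM$ contains neither $0$ nor $3$, then \eqref{eqn:main} has no solution with $yz$ odd.
\end{enumerate}
\end{theorem}

For odd $k$, the hypothesis of (b) fails only for $(C,q)=(3,5)$ and $(5,3)$. For these pairs the hypothesis of (a) fails too, as $3+5^3=2^7$. So for odd $k$, and $C,q$ as in Theorem \ref{thm:criterion}, the hypothesis of \cite{CG} already excludes solutions of every parity.

We do not prove the expected statement that $\cN$ is always finite, nor that Theorem \ref{thm:main}(a) holds for all $k$ at once. The constants in Theorems \ref{thm:main} and \ref{thm:all} are ineffective. These two theorems depend on a result from a recent preprint of Hughes \cite{Hughes}, which we state as Theorem \ref{thm:hughes}. His proof adapts a method of L\"u, Wang and Wu that originates in \cite{PD}. Theorem \ref{thm:criterion} is independent of it.

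The counting argument behind Theorem \ref{thm:main} is that of Adleman and Heath-Brown, applied over $\Q(\sqrt{-CD})$. The use of a Frey--Hellegouarch curve at primes $\ell\equiv1\pmod p$ goes back to Kraus \cite{Kraus}. The comparison of point counts modulo $4$ in Proposition \ref{prop:curve} follows \cite{CG}.

The paper is organised as follows. Section \ref{Sec:frey} contains what we need from the modular method. In Section \ref{Sec:descent} we show that a solution forces suitable primes $\ell\equiv 1\pmod p$ to divide a small resultant, and in Section \ref{Sec:primes} we produce such primes. Sections \ref{Sec:proof1}, \ref{Sec:proof2} and \ref{Sec:proof3} prove Theorems \ref{thm:main}, \ref{thm:all} and \ref{thm:criterion}.

\section{The Frey--Hellegouarch curve and level lowering}\label{Sec:frey}

Fix $C$ and $q$, and let $S$ be the set of primes dividing $2Cq$. Let $\cC$ be the set of elliptic curves over $\Q$ with good reduction outside $S$, up to isomorphism. It is finite and effectively computable. Put
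\[D=q^k,\qquad K=\Q(\sqrt{-CD}).\]
As $k$ varies, $K$ depends only on its parity.

Let $(x,y,z)$ be a solution of \eqref{eqn:main} with $n=p\ge7$ prime. The three terms of the equation are pairwise coprime, and $z\ge2$. We set
\begin{equation}\label{eqn:s}
s=\frac{z^p}{Dy^{2p}},\qquad\text{so that}\qquad 1-s=-\frac{Cx^2}{Dy^{2p}}.
\end{equation}
As in \cite{BenS}, we attach to the solution the curve
\[F: V^2=U(U^2+2CxU+Cz^p),\]
whose invariants are
\begin{equation}\label{eqn:invariants}
\Delta_F=-2^6C^3D(yz)^{2p},\quad c_4=16C(z^p-4Dy^{2p}),\quad j(F)=\frac{64(4-s)^3}{s^2}.
\end{equation}
It has a rational point of order $2$, and all of its $2$-torsion is defined over $K$. Outside $S$, it has multiplicative reduction at the primes dividing $yz$ and good reduction at the others.

\begin{proposition}\label{prop:curve}
There is an effectively computable $B_{C,q}\ge\max(S\cup\{163\})$ such that, if $p>B_{C,q}$, there is a curve
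\[E: V^2=U(U^2+\alpha U+\beta),\qquad \alpha,\beta\in\Z,\]
in $\cC$ with the following properties.
\begin{enumerate}[(i)]
\item The Galois modules $E[p]$ and $F[p]$ are isomorphic.
\item The number $\alpha^2-4\beta$ is a square in $K$.
\item The curve $E$ does not have complex multiplication.
\item We have $|v_r(j(E))|<p$ for every prime $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p>163$ and $p\notin S$. Then $F[p]$ is irreducible by \cite{Mazur}. By modularity \cite{Wiles,BCDT}, level lowering \cite{Ribet} and \eqref{eqn:invariants}, it arises from a newform $f$ of weight $2$ and trivial character whose level divides the $S$-part of the conductor of $F$. Conductor exponents are at most $8$, so $f$ lies in a finite set depending only on $S$. For every prime $\ell\notin S\cup\{p\}$ we have, modulo a prime above $p$,
\begin{equation}\label{eqn:congruence}
a_\ell(f)\equiv\begin{cases}a_\ell(F)&\text{if }\ell\nmid yz,\\ \pm(\ell+1)&\text{if }\ell\mid yz.\end{cases}
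\end{equation}
See \cite{Siksek} for an account of these facts.

If $f$ is irrational, fix $\ell\notin S$ with $a_\ell(f)\notin\Q$. Then either $p=\ell$, or $p$ divides the non-zero norm of $a_\ell(f)-a$ for an integer $a$ with $|a|\le\ell+1$. This bounds $p$. We may therefore assume that $f$ corresponds to some $E\in\cC$, which gives (i). By \eqref{eqn:congruence} and the Hasse bound,
\begin{equation}\label{eqn:equalcounts}
\ell\nmid yz\ \text{ and }\ \#E(\F_\ell)=\#F(\F_\ell)\qquad\text{if }\ell\notin S\text{ and }(\sqrt\ell+1)^2<p.
\end{equation}

If $E$ has no rational point of order $2$, Chebotarev's theorem gives a prime $\ell\notin S$ with $\#E(\F_\ell)$ odd. As $\ell$ depends only on $E$, \eqref{eqn:equalcounts} bounds $p$. So we may assume that $E$ has a model of the stated form.

Suppose that neither $\beta$ nor $\alpha^2-4\beta$ is a square in $K$. A group is not the union of two proper subgroups, so Chebotarev's theorem gives a prime $\ell\notin S$ which splits in $K$ and modulo which both numbers are non-residues. Then $(0,0)$ is the only point of order $2$ in $E(\F_\ell)$. It is not divisible by $2$, because a half of it would satisfy $U^2=\beta$. Thus $\#E(\F_\ell)\equiv2\pmod4$, whereas $4\mid\#F(\F_\ell)$ if $\ell\nmid yz$. As $\ell$ depends only on $E$ and $K$, \eqref{eqn:equalcounts} again bounds $p$. So we may assume that one of the two numbers is a square in $K$. Passing to the quotient of $E$ by $(0,0)$ exchanges their square classes and preserves (i). This gives (ii).

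If $r$ is a prime dividing $z$, then $v_r(j(F))=v_r(2^{12})-2pv_r(z)<0$, so $F$ does not have complex multiplication. Lemos \cite{Lemos} proved that a curve over $\Q$ without complex multiplication which has a non-trivial rational cyclic isogeny has surjective mod $p$ representation for all $p>37$. This applies to $F$, so (i) implies (iii). Finally, (iv) holds for large $p$ because $\cC$ is finite.
\end{proof}

\begin{lemma}\label{lemma:traces}
Let $p>B_{C,q}$, let $E$ be as in Proposition \ref{prop:curve}, and let $\ell\equiv1\pmod p$ be a prime with $\ell<p^2/16$.
\begin{enumerate}[(i)]
\item If $\ell\mid yz$, then $a_\ell(E)=\pm2$.
\item Suppose that $\ell\equiv3\pmod4$ and that $\ell$ splits in $K$. Then $\ell\nmid yz$. If moreover $\ell\mid x$, then $a_\ell(E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell\notin S$ and $|a_\ell(E)|<p/2$, so (i) follows from \eqref{eqn:congruence}. In (ii), the group $E(\F_\ell)$ has full $2$-torsion. Hence $a_\ell(E)\equiv\ell+1\equiv0\pmod4$, and $\ell\nmid yz$ by (i). If $\ell\mid x$, then $F$ reduces to $V^2=U^3+Cz^pU$, which has trace $0$ as $\ell\equiv3\pmod4$. So $a_\ell(E)=0$ by \eqref{eqn:congruence}.
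\end{proof}

\section{A descent to an imaginary quadratic field}\label{Sec:descent}

Sophie Germain's argument cannot be applied directly to \eqref{eqn:main}, since half of all residues are squares. Over $K$, however, a solution gives two $p$-th powers.

Let $h$ be the class number of $K$, and denote complex conjugation by a bar. If $2$ splits in $K$, choose a prime above $2$, fix a generator $\pi_0$ of its $2h$-th power and put $\Pi=\{1,\pi_0,\bar\pi_0\}$. Otherwise put $\Pi=\{1\}$. By \eqref{eqn:s}, the numbers
\[u=\frac{1+\sqrt{1-s}}2\qquad\text{and}\qquad w=\frac{u}{\bar u}\]
lie in $K$. They satisfy $u+\bar u=1$, $u\bar u=s/4$ and $1+w=1/\bar u$.

\begin{lemma}\label{lemma:descent}
The numbers $w$ and $1+w$ are units at all primes not dividing $2Dyz$. Moreover,
\[\frac{4Dw}{(1+w)^2}=\left(\frac z{y^2}\right)^p,\qquad\text{and}\qquad \frac{\pi}{\bar\pi}\,w^h\in (K^{\times})^p\ \text{ for some }\pi\in\Pi.\]
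\end{lemma}

\begin{proof}
The first claim holds because $u$ and $\bar u$ are the roots of $T^2-T+s/4$. The identity follows from $w/(1+w)^2=u\bar u$.

Let $\fr$ be a prime of $K$ with $v_\fr(w)>0$. Since $w\bar w=1$, we have $v_{\bar\fr}(w)=-v_\fr(w)$, and in particular $\fr\neq\bar\fr$. From $v_\fr(u)>v_\fr(\bar u)$ and $u+\bar u=1$ we get $v_\fr(\bar u)=0$. Hence $v_\fr(w)=v_\fr(s/4)$. This forces $\fr\mid z$, so $\fr\nmid Dy$ and
\[v_\fr(w)=p\,v_\fr(z)-v_\fr(4).\]
It follows that either the ideal $(w)$ is a $p$-th power, or $2$ splits as $\fr\bar\fr$ and $(w)(\fr/\bar\fr)^2$ is a $p$-th power. Raising to the power $h$, we find $\pi\in\Pi$ such that $w^h\pi/\bar\pi$ is a unit times an element of $(K^\times)^p$. The units of $K$ have order dividing $12$, so they are $p$-th powers.
\end{proof}

\begin{proposition}\label{prop:resultant}
For each $j\ge1$ there is a positive integer $R(C,D,j)$, depending only on $C$, $D$ and $j$, with
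\[\log R(C,D,j)\ll_K j^2\log(2D)\]
and the following property. Suppose that $(x,y,z)$ solves \eqref{eqn:main} with $n=p\ge7$ prime, and that $\ell=jp+1$ is a prime which splits in $K$ and does not divide $CDyz$. Then either $\ell\mid R(C,D,j)$, or $D=1$ and $\ell\mid x$.
\end{proposition}

\begin{proof}
For $\pi\in\Pi$, put
\[f_\pi(T)=\pi^jT^{hj}-\bar\pi^j,\qquad G(T)=(1+T)^{2j}-(4DT)^j.\]
Let $g=G$ if $D>1$. If $D=1$, let
\[g(T)=\frac{G(T)}{(T-1)^2}=\sum_{i=0}^{j-1}(1+T)^{2i}(4T)^{j-1-i},\]
and note that $g(1)\ne0$. In both cases $g\in\Z[T]$ is monic. Define
\[R_\pi=\prod_{g(\tau)=0}f_\pi(\tau)\in\cO_K,\qquad R(C,D,j)=\prod_{\pi\in\Pi}\Norm_{K/\Q}(R_\pi),\]
where the complex roots $\tau$ are counted with multiplicity.

We first check that $R_\pi\neq0$. If $\pi\ne1$, then $f_\pi(\tau)\equiv-\bar\pi^j\not\equiv0$ modulo any prime dividing $\pi$, because $\tau$ is an algebraic integer. If $\pi=1$, a common root of $f_\pi$ and $g$ has $|\tau|=1$ and $|1+\tau|^2=4D$. This forces $D=1$ and $\tau=1$, which is impossible.

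Next, the Mahler measure of a polynomial is at most the sum of the absolute values of its coefficients. So $\prod_\tau\max(1,|\tau|)\le2(4D)^j$, and
\[|R_\pi|\le\left(2|\pi|^j\right)^{2j}\left(2(4D)^j\right)^{hj}.\]
This gives the stated bound.

Finally, let $\fl$ be a prime of $K$ above $\ell$. Its residue field is $\F_\ell$, in which every non-zero $p$-th power is a $j$-th root of unity. By Lemma \ref{lemma:descent}, there is $\pi\in\Pi$ with
\begin{equation}\label{eqn:commonroot}
f_\pi(w)\equiv G(w)\equiv0\pmod\fl.
\end{equation}
If $g(w)\equiv0\pmod\fl$, then $\fl$ divides the resultant $R_\pi$. Otherwise $D=1$ and $w\equiv1\pmod\fl$. In that case $s=4w/(1+w)^2\equiv1\pmod\fl$, and $\ell\mid x$ by \eqref{eqn:s}.
\end{proof}

\section{Finding auxiliary primes}\label{Sec:primes}

We now need small primes $\ell\equiv1\pmod p$ which also lie in a given class to a fixed modulus. Let $Z$ be a large real number, and put
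\[L=\log Z,\qquad \omega_i=16^{i-1}L^{1/10},\qquad \cP_i=\{r\text{ prime}: e^{\omega_i}<r\le e^{2\omega_i}\}.\]
The sets $\cP_i$ are disjoint, and $\sum_{r\in\cP_i}1/r=\log2+o(1)$ by Mertens' theorem. Let $\Lambda$ be the von Mangoldt function. For $W\ge2$, let $\Lambda_W(N)$ equal $\prod_{r\le W}r/(r-1)$, a product over primes, if $N$ has no prime factor at most $W$, and $0$ otherwise.

The following is \cite[Theorem 12]{Hughes} in the case $c=2$, $\vartheta=1/4$, $\kappa=1/10$, $\nu=-1$, with $T$ the set of the first $K_0$ bands and $\xi$ a Dirichlet character.

\begin{theorem}[Hughes]\label{thm:hughes}
For every $A>0$ there are an integer $I\ge1$ and a number $b>0$ with the following property. Let $\cA$ be the set of products $r_1\cdots r_I$ with $r_i\in\cP_i$, and let $W=L^b$. Then, for all large $Z$ and all Dirichlet characters $\chi$,
\[\sum_{d\ge1}\Bigg|\sum_{\substack{a\in\cA\\ Z<ad+1\le2Z}}\chi(a)\big(\Lambda(ad+1)-\Lambda_W(ad+1)\big)\Bigg|\ll_A ZL^{-A}.\]
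\end{theorem}

\begin{proposition}\label{prop:primes}
Fix an even integer $M\ge2$, an integer $c$ coprime to $M$, and $A>0$. For all large $X$ there is $Z=X^{1+o(1)}$ with the following property, where $\cA$ is the set given by Theorem \ref{thm:hughes} for the exponent $A+1$. For all but $O(XL^{-A})$ integers $d\in(X,2MX]$ with $d\equiv c-1\pmod M$, there are at least $(Z/X)L^{-9/8}$ elements $a\in\cA$ such that
\[\ell=ad+1\text{ is prime},\qquad Z<\ell\le2Z,\qquad \ell\equiv c\pmod M.\]
\end{proposition}

\begin{proof}
Implied constants may depend on $M$ and $A$. By continuity we can choose $Z$ with $Z/X=\exp(3\omega_I/2)$, and then $Z=X^{1+o(1)}$. For $d$ as in the statement, let
\[\cA_d=\{a\in\cA: a\equiv1\ (\mathrm{mod}\ M),\ Z<ad+1\le2Z\}.\]
For $a\in\cA_d$ we have $ad+1\equiv c\pmod M$. Averaging Theorem \ref{thm:hughes} over the characters modulo $M$ gives
\begin{equation}\label{eqn:comparison}
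\sum_d\Big|\sum_{a\in\cA_d}\big(\Lambda(ad+1)-\Lambda_W(ad+1)\big)\Big|\ll ZL^{-A-1}.
\end{equation}

We claim that, for every $d$ as in the statement,
\begin{equation}\label{eqn:model}
\sum_{a\in\cA_d}\Lambda_W(ad+1)\ge(Z/X)L^{-1/9}.
\end{equation}
Fix $a'=r_1\cdots r_{I-1}$ with $r_i\in\cP_i$, and put $Y=Z/(a'd)$. The number $a'$ is coprime to $M$, and $\log a'\le2\omega_I/15$. Hence
\[\left(\tfrac32-\tfrac2{15}\right)\omega_I-O(1)\le\log Y\le\tfrac32\omega_I.\]
So every prime $r\in(Y,3Y/2]$ lies in $\cP_I$, and $a'r\in\cA_d$ if $a'r\equiv1\pmod M$.

Among these $r$, we count those for which $a'dr+1$ has no prime factor $t\le W$. A prime $t$ dividing $Ma'd$ never divides $a'dr+1$. Any other $t$ is odd and excludes exactly one reduced class of $r$ modulo $t$. This is a sieve of dimension at most one, and $\log W\ll\log\log Y$. We apply the fundamental lemma at level $Y^{1/3}$ and bound the remainders by the Bombieri--Vinogradov theorem (see \cite[Lemma 6.3 and Theorem 17.1]{IK}). Uniformly in $a'$ and $d$, the count is
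\[(1+o(1))\frac{Y}{2\varphi(M)\log Y}\prod_{\substack{t\le W\\ t\nmid Ma'd}}\left(1-\frac1{t-1}\right)+O\left(\frac{Y}{(\log Y)^3}\right)\gg\frac{Y}{\log Y\log W}.\]
This is $\gg(Z/X)/(a'L^{1/10}\log L)$. We have $\sum1/a'\gg1$, and $\Lambda_W\ge1$ on its support. Summing over $a'$ therefore proves \eqref{eqn:model} for large $X$.

By the divisor bound, the terms of \eqref{eqn:comparison} in which $ad+1$ is a proper prime power contribute $O(Z^{2/3})$ to the sums of $\Lambda$. So \eqref{eqn:comparison} still holds if $\Lambda$ is restricted to the primes. Suppose that $ad+1$ is prime for fewer than $(Z/X)L^{-9/8}$ elements $a\in\cA_d$. These primes have total weight at most $2(Z/X)L^{-1/8}$. By \eqref{eqn:model}, this $d$ then contributes at least $\frac12(Z/X)L^{-1/9}$ to \eqref{eqn:comparison}. Hence there are $O(XL^{-A})$ such $d$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{thm:main}}{Proof of Theorem 1}}\label{Sec:proof1}

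It is enough to treat the primes $p\in(X,2X]$ for large $X$, and each parity of $k$ separately. Thus $K$ is fixed, and $K\ne\Q(i)$ because $k$ is admissible. Let $M$ be four times the absolute value of the discriminant of $K$. Since $K\neq\Q(i)$, there is a reduced class $c$ modulo $M$ such that every prime $\ell\equiv c\pmod M$ splits in $K$ and satisfies $\ell\equiv3\pmod4$. Fix $\eta>0$ with
\[2\theta+3\eta<1,\qquad \eta<\min(\varepsilon,1/10).\]

For each $p$, choose $1\le d_0\le M$ with $d_0p\equiv c-1\pmod M$. The integers $d=d_0p$ are distinct and lie in $(X,2MX]$. By Proposition \ref{prop:primes}, for all but $O(X/(\log X)^A)$ of our primes $p$ we can choose a prime
\[\ell=jp+1,\qquad \ell\equiv c\pmod M,\qquad j\le X^\eta.\]
The pair $(j,\ell)$ determines $p$. We discard $p$ in two further cases.

The first case is that $\ell$ divides
\[(q^j-1)\prod_{k\le(2X)^\theta}R(C,q^k,j),\]
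where $k$ has the chosen parity. By Proposition \ref{prop:resultant}, this positive integer has $O(j^2X^{2\theta})$ prime factors. Summing over $j$, we discard $O(X^{2\theta+3\eta})$ primes $p$.

The second case is that $a_\ell(E)=0$ for some $E\in\cC$ without complex multiplication. Such a curve has $O(Y^{3/4})$ supersingular primes up to $Y$, by the theorem of Elkies and Murty \cite{Elkies}. So we discard $O(X^{\eta+3(1+\eta)/4})$ primes $p$. In both cases the exponent of $X$ is less than $1$.

Let $p$ be one of the remaining primes, and suppose that \eqref{eqn:main} has a solution with $D=q^k$ and $n=p$. Since $X$ is large, we have $p>B_{C,q}$ and $\ell<p^2/16$. Lemma \ref{lemma:traces}(ii) shows that $\ell\nmid yz$. It also shows that $\ell\nmid x$, since we are not in the second case. By Proposition \ref{prop:resultant}, $\ell$ divides $R(C,q^k,j)$. Since we are not in the first case, $k>p^\theta$. This proves (a).

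For (b), fix a prime $\fl$ above $\ell$. By \eqref{eqn:commonroot}, the residue of $w$ modulo $\fl$ is a root of one of the polynomials $f_\pi$. These do not depend on $k$ and have at most $3hj$ roots in total. Again by \eqref{eqn:commonroot},
\[(q^j)^k\equiv\left(\frac{(1+w)^2}{4w}\right)^j\pmod\fl.\]
As $\ell\nmid q^j-1$, the element $q^j$ has order $p$ in $\F_\ell^\times$. So the residue of $w$ determines $k$ modulo $p$. This leaves $O(X^\eta)$ classes for each parity of $k$, which proves (b). \qed

\section{\texorpdfstring{Proof of Theorem \ref{thm:all}}{Proof of Theorem 2}}\label{Sec:proof2}

We use the previous sections with $(q,k)=(D,1)$ if $D>1$, and with $(q,k)=(2,0)$ if $D=1$. Note that every divisor of an element of $\cN$ lies in $\cN$.

Suppose that $CD$ is not a square. By Theorem \ref{thm:main} and partial summation, the sum $\sum_{p\in\cN}(\log p)^A/p$ over primes converges for every $A$. The function $1+\log n$ is submultiplicative, so
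\[\sum_{n\in\cN}\frac{(1+\log n)^A}{n}\le\prod_{p\in\cN}\ \sum_{e\ge0}\frac{(1+e\log p)^A}{p^e}<\infty.\]
This implies (a), and also (b) in this case.

Now suppose that $CD$ is a square, so that $K=\Q(i)$. By the same Euler product with $A=0$, it suffices to show that $\sum_{p\in\cN}1/p$ converges. If $D=1$, a solution makes $z^p+(-y^2)^p$ a square, which is impossible for $p\ge7$ by \cite{DM}. So assume that $D>1$. For large $X$, put
\[\sigma(X)=\sum_{\substack{p\in\cN\\ X^{3/4}<p\le X^{7/8}}}\frac1p.\]
An integer $d\in(X,8X]$ has at most one prime factor in this range. So at least $\sigma(X)X$ such integers are divisible by $4p$ for some $p$ in the sum. By Proposition \ref{prop:primes} with $M=4$, $c=1$ and $A=1$, they give at least
\begin{equation}\label{eqn:pairs}
\left(\sigma(X)-O(L^{-1})\right)ZL^{-9/8}
\end{equation}
pairs $(a,d)$, with $a\in\cA$, for which $\ell=ad+1\le2Z$ is prime.

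Each such $\ell$ splits in $K$. It has the form $jp+1$ with $p\in\cN$, $j\le X^{3/10}$ and $\ell<p^2/16$. By Lemma \ref{lemma:traces}(i) and Proposition \ref{prop:resultant}, either $\ell\mid R(C,D,j)$, or $a_\ell(E)=\pm2$ for some $E\in\cC$ without complex multiplication. The first alternative holds for $O(X^{9/10})$ primes $\ell$. For the second, Thorner and Zaman \cite{TZ} show that, for such a curve, $a_\ell(E)$ takes any fixed value for $O(Z/L^{2-\delta})$ primes $\ell\le2Z$, for every $\delta>0$. So $\ell$ lies in a set of size $O(ZL^{-19/10})$.

A given $\ell$ arises from at most $\rho(\ell-1)$ pairs, where $\rho(N)$ is the number of divisors of $N$ in $\cA$. Since $I$ is fixed and $\sum_{r\in\cP_i}1/r\ll1$, we have
\[\sum_{N\le2Z}\rho(N)^4\le2Z\prod_{i=1}^I\ \sum_{r_1,\dots,r_4\in\cP_i}\frac1{\lcm(r_1,\dots,r_4)}\ll Z.\]
By H\"older's inequality, the number of pairs is $O(ZL^{-57/40})$. Comparing this with \eqref{eqn:pairs} gives $\sigma(X)\ll(\log X)^{-3/10}$. The intervals $(X^{3/4},X^{7/8}]$ with $X=\exp((7/6)^i)$, for $i\ge1$, cover all large primes. Summing over $i$ completes the proof. \qed

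\section{\texorpdfstring{The image of inertia and the proof of Theorem \ref{thm:criterion}}{The image of inertia and the proof of Theorem 3}}\label{Sec:proof3}

Let $C$ and $q$ be as in Theorem \ref{thm:criterion}. Suppose that \eqref{eqn:main} has a solution with $n=p>B_{C,q}$ prime, and let $E$ be the curve of Proposition \ref{prop:curve}. For a prime $r\ne p$, let $e_r$ be the order of the image of inertia at $r$ acting on $E[p]\cong F[p]$. We use the following standard facts (see \cite{SerreTate} and \cite[\S5]{Serre}). They apply to either curve, with $j$-invariant $j$ and discriminant $\Delta$.
\begin{itemize}
\item If $v_r(j)<0$, then $p\mid e_r$ exactly when $p\nmid v_r(j)$. If the reduction is multiplicative, then $e_r\in\{1,p\}$.
\item If $v_r(j)\ge0$, then $e_r$ is the degree of the smallest extension of $\Q_r^{\mathrm{nr}}$ over which the curve has good reduction. Hence $e_r\mid24$ and $12\mid e_rv_r(\Delta)$.
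\item If $v_2(j)\ge0$, then $3\mid e_2$ exactly when $3\nmid v_2(\Delta)$. Indeed, the extension above is generated by the $3$-torsion, and its degree is divisible by $3$ exactly when $\Delta$ is not a cube in $\Q_2^{\mathrm{nr}}$.
\end{itemize}
By Proposition \ref{prop:curve}(iv), we therefore have $v_r(j(E))<0$ if and only if $p\mid e_r$.

The analogue of $s$ for the curve $E$ is $s_0=-4\beta/(\alpha^2-4\beta)$. It satisfies
\begin{equation}\label{eqn:s0}
1-s_0=\frac{\alpha^2}{\alpha^2-4\beta},\qquad j(E)=\frac{64(4-s_0)^3}{s_0^2},\qquad \Delta_E=-\frac{64\beta^3}{s_0}.
\end{equation}
Here $\alpha\ne0$, since $E$ does not have complex multiplication.

\begin{lemma}\label{lemma:valuations}
We have $s_0=\pm2^\mu q^\nu$ with $\mu,\nu\in\Z$. If $yz$ is even, then $|\mu|>6$. If $yz$ is odd, then $|\mu|\in\{0,3\}$.
\end{lemma}

\begin{proof}
For odd $r$, \eqref{eqn:s0} shows that $v_r(j(E))\ge0$ if and only if $v_r(s_0)=0$. This holds for $r\notin S$. It also holds for $r\mid C$, because then $v_r(j(F))\ge0$ and so $p\nmid e_r$. This proves the first claim. Also by \eqref{eqn:s0}, the valuation $v_2(j(E))$ is negative if $|\mu|>6$, zero if $|\mu|=6$ and positive otherwise.

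If $yz$ is even, then $v_2(j(F))$ equals $12-2pv_2(z)$ or $6-2pv_2(y)$, according as $z$ or $y$ is even. It is negative and prime to $p$. Hence $p\mid e_2$ and $|\mu|>6$.

If $yz$ is odd, then $v_2(j(F))=v_2(\Delta_F)=6$. Hence $e_2$ is prime to $3p$. It follows that $|\mu|\le6$ and $3\mid v_2(\Delta_E)$, so $3\mid\mu$ by \eqref{eqn:s0}. Suppose that $|\mu|=6$. Then $j(E)$ is a $2$-adic unit, so a quadratic twist of $E$ has good reduction at $2$. The same twist of $F$ has potentially good reduction and unramified $p$-torsion at $2$, so it has good reduction. But the invariant $c_4$ of an integral model is either odd or divisible by $16$. So a curve with good reduction at $2$ cannot have $v_2(j)=6$, and this is a contradiction.
\end{proof}

\begin{lemma}\label{lemma:squareclass}
We have $s_0-1\in Cq^k(\Q^\times)^2$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:curve}(ii) and \eqref{eqn:s0}, we only have to show that $1-s_0$ is not a rational square. Suppose that it is. Then $s_0=4\lambda(1-\lambda)$ with $\lambda\in\Q$. Comparing $j$-invariants shows that $E$ is a quadratic twist of $V^2=U(U-1)(U-\lambda)$. By Lemma \ref{lemma:valuations}, $\lambda$ and $1-\lambda$ are units at all primes $r\nmid2q$. So $e_r\le2$ for any prime $r\mid C$. On the other hand, $v_r(\Delta_F)=3$ gives $4\mid e_r$. Hence $C=1$.

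Clearing denominators in $\lambda+(1-\lambda)=1$ gives three pairwise coprime positive integers, with no prime factors other than $2$ and $q$, of which one is the sum of the other two. The relation $1+1=2$ would give $j(E)=1728$, which is excluded. So $q^\gamma-1$ or $q^\gamma+1$ is a power of $2$ for some $\gamma\ge1$. In the first case $q-1$ is a power of $2$. In the second case $\gamma$ is odd, as one sees modulo $4$, and so $q+1$ is a power of $2$. Both contradict our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By the two lemmas, $s_0=2^\mu q^\nu>1$, and it suffices to prove that $|\mu|\in\cM$. As $C$ is squarefree, every integer in $C(\Q^\times)^2$ has the form $Ct^2$ with $t\ge1$ an integer.

Suppose that $\nu\le0$, so that $\mu>0$. We claim that $\nu\equiv k\pmod2$. For $\nu<0$ this follows from $v_q(s_0-1)=\nu$. Suppose that $\nu=0$ and $k$ is odd. Then $E$ has potentially good reduction at $q$, and $\Delta_E=16\beta^2(\alpha^2-4\beta)$ has odd valuation there. So $4\mid e_q$. This is impossible, because $F$ has multiplicative reduction at $q$. The claim follows, and it gives $2^\mu-q^{-\nu}=Ct^2$. This is a solution of \eqref{eqn:ob1} with $m=\mu$.

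Suppose that $\nu>0$. Then $v_q(s_0-1)=0$, so $k$ is even. If $\mu\ge0$, then $2^\mu q^\nu-1=Ct^2$, which is a solution of \eqref{eqn:ob2} with $m=\mu$. If $\mu<0$, then $\mu=v_2(s_0-1)$ is even and $q^\nu-2^{-\mu}=Ct^2$. This is a solution of \eqref{eqn:ob3} with $m=-\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHB} L.~M. Adleman and D.~R. Heath-Brown, \emph{The first case of Fermat's last theorem}, Invent. Math. \textbf{79} (1985), 409--416.

\bibitem{BenS} M.~A. Bennett and C.~M. Skinner, \emph{Ternary Diophantine equations via Galois representations and modular forms}, Canad. J. Math. \textbf{56} (2004), 23--54.

\bibitem{BCDT} C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem{CIKO} B.~G. Cakti, E.~I\c{s}{\i}k, Y.~Kara and E.~\"Ozman, \emph{Solving equations of signature $(p,p,2)$ with coefficients over number fields}, arXiv:2602.18871 (2026).

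\bibitem{CG} P.-J. Cazorla Garc\'ia, \emph{Asymptotic Fermat's Last Theorem for a family of equations of signature $(2,2n,n)$}, arXiv:2404.14098 (2024).

\bibitem{DG} H.~Darmon and A.~Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem{DM} H.~Darmon and L.~Merel, \emph{Winding quotients and some variants of Fermat's last theorem}, J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem{Elkies} N.~D. Elkies, \emph{Distribution of supersingular primes}, Ast\'erisque \textbf{198--200} (1991), 127--132.

\bibitem{Fouvry} \'E.~Fouvry, \emph{Th\'eor\`eme de Brun--Titchmarsh; application au th\'eor\`eme de Fermat}, Invent. Math. \textbf{79} (1985), 383--407.

\bibitem{FK} N.~Freitas and A.~Kraus, \emph{On the symplectic type of isomorphisms of the $p$-torsion of elliptic curves}, Mem. Amer. Math. Soc. \textbf{277} (2022).

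\bibitem{HK} E.~Halberstadt and A.~Kraus, \emph{Courbes de Fermat: r\'esultats et probl\`emes}, J. Reine Angew. Math. \textbf{548} (2002), 167--234.

\bibitem{Hughes} S.~D. Hughes, \emph{Two-point Chowla and multiplicative functions at shifted primes}, arXiv:2612.15815 (2026).

\bibitem{IvorraKraus} W.~Ivorra and A.~Kraus, \emph{Quelques r\'esultats sur les \'equations $ax^p+by^p=cz^2$}, Canad. J. Math. \textbf{58} (2006), 115--153.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Kraus} A.~Kraus, \emph{Sur l'\'equation $a^3+b^3=c^p$}, Experiment. Math. \textbf{7} (1998), 1--13.

\bibitem{Lemos} P.~Lemos, \emph{Serre's uniformity conjecture for elliptic curves with rational cyclic isogenies}, Trans. Amer. Math. Soc. \textbf{371} (2019), 137--146.

\bibitem{Mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

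\bibitem{PD} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Ribet} K.~A. Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{SerreTate} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem{Siksek} S.~Siksek, \emph{The modular approach to Diophantine equations}, Panor. Synth\`eses \textbf{36} (2012), 151--179.

\bibitem{TZ} J.~Thorner and A.~Zaman, \emph{A Chebotarev variant of the Brun--Titchmarsh theorem and bounds for the Lang--Trotter conjectures}, Int. Math. Res. Not. (2018), no.~16, 4991--5027.

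\bibitem{Wiles} A.~Wiles, \emph{Modular elliptic curves and Fermat's Last Theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
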